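\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Fourier Dimension and Exact Speckle Laws for the Random Fractals of Fragmentation with Mass Loss}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the dust left by fragmentation with continuous mass loss, for any law of the cut and any strength of the loss. Its fractal dimension $D$ is known to be the order of the conserved moment. We prove that $D$ is almost surely also its Fourier dimension, so that the dust is a Salem set, and we determine the diffraction pattern of a single sample well beyond this exponent. The normalised intensity obeys Rayleigh's law. Its highest peak between wave numbers $Q$ and $2Q$ equals $\ln Q+\frac12\ln\ln Q+\ln(\rho/\sqrt\pi)$ plus an asymptotically independent Gumbel variable, where $\rho$ is the radius of gyration of the sample. The almost sure lower and upper envelopes of this peak are $\ln Q+\frac12\ln\ln Q$ and $\ln Q+\frac32\ln\ln Q$. These laws persist when every cut is made at the midpoint, and we show that even then the dust is not strictly self-similar.
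\end{abstract}

\noindent
PACS number(s): 05.40.-a, 02.50.-r, 61.43.Hv

\vspace{2mm}

\noindent
A solid that burns, dissolves or evaporates often falls apart as it shrinks. Edwards, Cai and Han described this by adding a loss term to the linear fragmentation equation \cite{ech}. Fragmentation can leave a fractal residue, as it does in the shattering regime \cite{mz} and in the stochastic Cantor set \cite{kb}. Hassan \cite{has} observed that a loss term with the same scaling as the breakup term also produces a dust, and identified its dimension $D$ with the order of a conserved moment. He found numerically that $D$ grows as the cuts concentrate near the midpoint, and argued that the limiting pattern is strictly self-similar. This picture was developed further with Kurths \cite{hk}. On the rigorous side, the theory of random recursive constructions identifies such an exponent with the almost sure Hausdorff dimension \cite{fmw} and, under further conditions, gives the exact Hausdorff gauge \cite{gmw}. Limit laws for fragment sizes and the dimensions of the associated trees are also known when mass is not conserved \cite{bg}.

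\vspace{2mm}

\noindent
In the laboratory a fractal dimension is usually read from the decay $q^{-D}$ of the scattered intensity. The results just quoted do not give this decay pointwise for a single sample. The Fourier transform of the middle-third Cantor measure, for example, does not even tend to zero, and deterministic fractals scatter with log-periodic modulations \cite{cherny}. The Fourier dimension of a compact set on the line is the supremum of those $s\le1$ for which it carries a probability measure whose squared Fourier transform is $O(|q|^{-s})$. It never exceeds the Hausdorff dimension \cite{mattila}, and the set is called a Salem set when the two agree. Random examples include Brownian images and Cantor constructions with one length per generation \cite{salem,ss}. More recently the Fourier dimension of Mandelbrot cascades has been found \cite{chqw}. For Gaussian multiplicative chaos there is a central limit theorem for the Fourier coefficients \cite{gv} and, at criticality, a stable limit law and an almost sure integral test \cite{ccfg}. In this letter we prove that the fragmentation dust is a Salem set, and we obtain the limit law and the second-order almost sure envelopes of its diffraction peaks. Results of this precision are classical for trigonometric polynomials with independent coefficients \cite{halasz}. We know of none for a random Cantor measure, and of no earlier proof that this dust has positive Fourier dimension.

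\vspace{2mm}

\noindent
The size distribution $c(x,t)$ obeys
\begin{equation}\label{rate}
\frac{\partial c(x,t)}{\partial t}=-a(x)c(x,t)+2\int_x^\infty F(x,y-x)c(y,t)\,dy+\frac{\partial}{\partial x}\big(mx^{\gamma+1}c(x,t)\big),
\end{equation}
where $F$ is symmetric and homogeneous, $a(x)=\int_0^xF(y,x-y)\,dy=px^\gamma$, and $\kappa=m/p>0$. We study the Markov process of independent particles whose mean is described by (\ref{rate}). A particle is an interval. It recedes equally at both ends, as in \cite{has}, and at rate $a(x)$ it is cut at a relative position $V$. The kernel $F=(xy)^\beta(x+y)^{\lambda-1}$ of \cite{has} gives $V$ a density proportional to $[v(1-v)]^\beta$, and $\beta=\infty$ stands for $V\equiv\frac12$. We allow any law on $(0,1)$ that is symmetric about $\frac12$. A particle born with length $L$ reaches length $uL$ uncut with probability $\exp(-\int_{uL}^L dx/\kappa x)=u^{1/\kappa}$. It is therefore cut at length $UL$, where $P(U\le u)=u^{1/\kappa}$ and $U$ is independent of $V$. In units of $L$, the lengths of its children and the displacements of their centres are
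\[
R_1=UV,\qquad R_2=U(1-V),\qquad A_1=-\tfrac12U(1-V),\qquad A_2=\tfrac12UV .
\]
The function
\begin{equation}\label{phi}
\varphi(s)=E(R_1^s+R_2^s)=\frac{E[V^s+(1-V)^s]}{1+\kappa s}
\end{equation}
is strictly decreasing, with $\varphi(0)=2$ and $\varphi(1)<1$. Let $D\in(0,1)$ solve $\varphi(D)=1$, which for the above kernel is equation (3) of \cite{has}. Put $\chi=-\varphi'(D)$.

\vspace{2mm}

\noindent
Start from $[-\frac12,\frac12]$ and label the particles by words $v$ in the letters $1,2$, with independent pairs $(U_v,V_v)$. At birth $v$ occupies a closed interval $I_v$ with length $L_v$ and centre $x_v$. The dust is $K=\bigcap_n\bigcup_{|v|=n}I_v$. The largest length $\ell_n$ in generation $n$ satisfies $E\ell_n\le\varphi(1)^n$, and no endpoint of any $I_v$ survives, so $K$ is a Cantor set. Let $\mathcal F_n$ be generated by the pairs with $|v|<n$. A superscript $(v)$ will denote the copy of a quantity built from $v$ and its descendants. The martingale $W_n=\sum_{|v|=n}L_v^D$ has increments of variance $O(\varphi(2D)^n)$, so it converges almost surely and in $L^2$ to a limit $W$ of mean one. Since $P(W=0)=P(W=0)^2$, this limit is positive. The conserved quantity is thus spread over $K$ as the measure $\mu$ with $\mu(I_v)=L_v^DW^{(v)}$. Let $\rho>0$ be the standard deviation of $\mu/W$, that is, the radius of gyration. Write $\hat\mu(q)=\int e^{iqx}\mu(dx)$, $f=E\hat\mu$ and
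\[
f_n(q)=E[\hat\mu(q)\mid\mathcal F_n]=\sum_{|v|=n}L_v^De^{iqx_v}f(qL_v).
\]
We define an amplitude, a normalised intensity and its highest peak by
\begin{equation}\label{sigma}
\sigma^2=\frac1\chi\int_0^\infty q^{D-1}E|f_1(q)-f(q)|^2dq,\qquad
S(q)=\frac{q^D|\hat\mu(q)|^2}{\sigma^2W},\qquad M(Q)=\max_{[Q,2Q]}S .
\end{equation}

\vspace{2mm}

\noindent
Our main result is the following. {\it For every law of $V$ and every $\kappa>0$ we have $0<\sigma^2<\infty$, and three laws hold as $Q\to\infty$. First, almost surely, for all $u\ge0$,
\begin{equation}\label{ray}
Q^{-1}\big|\{q\in[Q,2Q]:S(q)>u\}\big|\longrightarrow e^{-u}.
\end{equation}
Second, for every event $B$ and every real $y$,
\begin{equation}\label{gum}
P\Big(B\cap\Big\{M(Q)\le\ln Q+\tfrac12\ln\ln Q+\ln\frac{\rho}{\sqrt\pi}+y\Big\}\Big)\longrightarrow P(B)\exp(-e^{-y}).
\end{equation}
Third, almost surely,
\begin{equation}\label{env}
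\liminf_{Q\to\infty}\frac{M(Q)-\ln Q}{\ln\ln Q}=\frac12,\qquad
\limsup_{Q\to\infty}\frac{M(Q)-\ln Q}{\ln\ln Q}=\frac32 .
\end{equation}
In particular $\limsup_{q\to\infty}q^D|\hat\mu(q)|^2/\ln q=\sigma^2W$, and $K$ is almost surely a Salem set of dimension $D$.}

The last assertion follows from (\ref{env}), because the covers by the $I_v$, for which $W_n$ stays bounded, show that the Hausdorff dimension is at most $D$. To prove the three laws we show that $q^{D/2}\hat\mu(q)$ behaves at large $q$ like a stationary Gaussian process whose spectral measure is $\sigma^2\mu$ itself. Below, $C$ is a constant and $\epsilon$ is a positive deterministic exponent. Both may change from line to line.

\vspace{2mm}

\noindent
We begin with the mean $f$, using the standard device of a tagged fragment \cite{bertoin}. Under a law $P^*$ take independent steps $(R,A)$ with $E^*h(R,A)=E\sum_jR_j^Dh(R_j,A_j)$. Starting from $(L_0,x_0)=(1,0)$, let each step send $(L,x)$ to $(LR,x+LA)$. By induction,
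\begin{equation}\label{tag}
E\sum_{|v|=k}L_v^Dh(L_v,x_v)=E^*h(L_k,x_k).
\end{equation}
The limit $X=\lim x_k$ has law $E\mu$, and $|X-x_k|\le L_k/2$. The pair $(R_j,A_j)$ is $U$ times a function of $V$, so the weight $R_j^D$ factorises. Hence for $k\ge1$
\begin{equation}\label{factor}
(L_k,x_k,X)=U\cdot(L_k',x_k',X'),
\end{equation}
where the first shrinking factor $U$ is independent of the primed variables and has density $\omega(u)=bu^{b-1}$ on $(0,1)$, with $b=D+1/\kappa$.

Let $J=(-r,r)$ with $r<\frac12$. The set $K\cap J$ is covered by those $I_v\subset J$ whose parent is not contained in $J$. Such a parent meets $J$ and contains an endpoint of $J$, so each generation contributes at most four intervals. Conditioning on that generation and using Jensen's inequality, we get for $0<s<D$
\begin{equation}\label{ball}
P^*(|X'|<r)\le E\mu(J)\le4\sum_nE\min(2r,\ell_n)^D\le4(2r)^s\sum_n\varphi(1)^{n(D-s)}\le C_sr^s .
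\end{equation}
Next, $\int_{\mathbb R}|\omega(u+z)-\omega(u)|\,du\le C|z|^s$ for $0<s\le D$, since $\min(1,b)>D$. Let $h$ be bounded, with H\"older constant $[h]_s$ of order $s$. Shifting $u$ by $\pi/y$ reverses the sign of $e^{iyu}$, and so
\begin{equation}\label{osc}
\Big|\int e^{iyu}h(u)\omega(u)\,du\Big|\le C\big(\|h\|_\infty+[h]_s\big)|y|^{-s}.
\end{equation}
By (\ref{ball}), $E^*|X'|^{-3D/4}<\infty$. Taking $h=1$ and $y=qX'$ gives
\begin{equation}\label{mean}
|f(q)|\le C|q|^{-3D/4},\qquad |f_n(q)|\le C2^n|q|^{-3D/4}.
\end{equation}
Put $\Delta(q)=|q|^{D/2}(f_1(q)-f(q))$, $\alpha=D/4$ and $w(q)=\min(|q|,1/|q|)^\alpha$. Then, with a deterministic $C$,
\begin{equation}\label{delta}
|\Delta(q)|\le Cw(q),\qquad|\Delta(x)-\Delta(y)|\le C|x-y|^\alpha .
\end{equation}
The first bound follows from (\ref{mean}) and $|f_1-f|\le3$. For the second, note that $f_1-f$ is Lipschitz. For $|y|\le|x|$ its increment is thus at most $C\min(|x-y|,|y|^{-3D/4})\le C|x-y|^{1/3}|y|^{-D/2}$. The increment of $\Delta$ is then at most $C(|x-y|^{1/3}+|x-y|^{D/2})$, which suffices because $\Delta$ is bounded. By (\ref{delta}), $\sigma^2$ is finite. It is positive because $E|f_1-f|^2$ is continuous and $f_1(0)=R_1^D+R_2^D$ is not constant.

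\vspace{2mm}

\noindent
We turn to the fluctuation $Y(q)=|q|^{D/2}(\hat\mu(q)-f(q))$ and its covariance $\mathcal C(q,q')=EY(q)\overline{Y(q')}$. The central estimate is that $\mathcal C$ is bounded and that, for some $\epsilon_0\in(0,D]$ and all nonzero $q,q'$ of either sign,
\begin{equation}\label{cov}
|\mathcal C(q,q')-\sigma^2f(q-q')|\le C\max(|q|,|q'|)^{-\epsilon_0}.
\end{equation}
Summing the martingale increments $f_{n+1}-f_n$ gives the orthogonal series $Y(q)=\sum_vL_v^{D/2}e^{iqx_v}\Delta^{(v)}(qL_v)$. Set $g(x,y)=E\Delta(x)\overline{\Delta(y)}$ and $t=q-q'$. By (\ref{tag}),
\begin{equation}\label{series}
\mathcal C(q,q')=\sum_{k\ge0}E^*\big[e^{itx_k}g(qL_k,q'L_k)\big].
\end{equation}
The walk $-\ln L_k$ has positive, absolutely continuous steps of mean $\chi$. They have an exponential moment, since $E^*R^{-D}=2$. For such a walk Stone's theorem \cite{stone} states that the renewal measure is $\chi^{-1}dx$ on $[0,\infty)$ plus a signed measure whose total variation integrates $e^{\epsilon x}$ for some $\epsilon>0$. In particular the mean number of visits to a unit interval is uniformly bounded, whence
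\begin{equation}\label{visits}
\sup_qE^*\sum_kw(qL_k)^{1/2}<\infty ,
\end{equation}
and $\mathcal C$ is bounded. Since $g(y,y)\le Cy^{-\epsilon}$ for $\epsilon\le2\alpha$, the theorem also gives, for all $q>0$,
\begin{equation}\label{diag}
\mathcal C(q,q)=\frac1\chi\int_0^qg(y,y)\frac{dy}y+O(q^{-\epsilon})=\sigma^2+O(q^{-\epsilon}).
\end{equation}
By symmetry and boundedness it is enough to prove (\ref{cov}) for $q\ge|q'|$ and $q>1$.

Suppose first that $t\le q^{1/2}$. By (\ref{delta}),
\[
|g(qL,q'L)-g(qL,qL)|\le Cw(qL)(tL)^{\alpha/2}\le Cq^{-\alpha/4}w(qL)^{1/2}.
\]
By (\ref{visits}) we may therefore replace $q'$ by $q$ inside $g$ in (\ref{series}). Let $\tau$ be the first $k$ with $L_k\le q^{-3/4}$. For $k<\tau$ we have $w(qL_k)\le q^{-\alpha/4}$, so these terms contribute $O(q^{-\epsilon})$. For $k\ge\tau$, both $e^{itx_k}$ and $e^{itX}$ are within $q^{-1/4}$ of $e^{itx_\tau}$. The strong Markov property and (\ref{diag}) now yield
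\[
\mathcal C(q,q')=E^*\big[e^{itx_\tau}\mathcal C(qL_\tau,qL_\tau)\big]+O(q^{-\epsilon})
=\sigma^2f(t)+O\big(q^{-\epsilon}+E^*(qL_\tau)^{-\epsilon}\big).
\]
For $\epsilon\le D$ we have $E^*R^{-\epsilon}\le2$, and so $E^*L_\tau^{-\epsilon}\le2E^*\sum_{k<\tau}L_k^{-\epsilon}\le Cq^{3\epsilon/4}$. This settles the first case.

Suppose next that $t>q^{1/2}$. Then $f(t)=O(q^{-\epsilon})$, and we must show the same for (\ref{series}). The term $k=0$ is $O(q^{-\alpha})$. The $k$th term is at most $Cq^\alpha\varphi(D+\alpha)^k$, so the terms beyond a large multiple of $\ln q$ are negligible. It remains to bound each term with $k\ge1$ by $Cq^{-\epsilon}$, uniformly in $k$. Condition on the primed variables in (\ref{factor}), which leaves the integral
\[
\int e^{itx_k'u}\,g(qL_k'u,q'L_k'u)\,\omega(u)\,du .
\]
If $qL_k'>q^{1/8}$, it is at most $C\int(q^{1/8}u)^{-\alpha}\omega(u)\,du\le Cq^{-\alpha/8}$. If $qL_k'\le q^{1/8}$ and $|X'|\ge2q^{-1/8}$, then $|tx_k'|\ge q^{3/8}$, and (\ref{osc}) with $s=\alpha$ bounds it by $Cq^{\alpha/8}q^{-3\alpha/8}$. The remaining event has probability $O(q^{-\epsilon})$ by (\ref{ball}). This proves (\ref{cov}).

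\vspace{2mm}

\noindent
Higher moments follow from the branching structure. The variables $Y_n=E[Y\mid\mathcal F_n]$ satisfy $Y_0=0$ and
\[
Y_{n+1}(q)=\Delta(q)+\sum_{j=1,2}R_j^{D/2}e^{iqA_j}Y_n^{(j)}(qR_j).
\]
Let $m_{n,k}=\sup_qE|Y_n(q)|^k$, which is bounded in $n$ for $k\le2$. Suppose that it is bounded for all orders below an integer $k\ge3$. Expanding the $k$th power and using the independence of the two subtrees gives $m_{n+1,k}\le\varphi(kD/2)m_{n,k}+C_k$, where $\varphi(kD/2)<1$. By induction and Fatou's lemma,
\begin{equation}\label{mom}
\sup_qE|Y(q)|^k<\infty\qquad\mbox{for every }k.
\end{equation}
Together with (\ref{mean}) this gives $\|\hat\mu(q)\|_k\le C_k|q|^{-D/2}$, where $\|\cdot\|_k$ is the $L^k(P)$ norm.

The transform $h$ of a signed measure on $[-\frac12,\frac12]$ is reproduced by convolution with a fixed Schwartz function. Hence $\sup_{|q-j|\le1}|h(q)|\le C\int|h(y)|(1+|y-j|)^{-2}dy$ for each integer $j$. Let $H_j$ and $H_{j,n}$ denote this supremum for $h=\hat\mu$ and $h=\hat\mu-f_n$. Minkowski's inequality gives
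\[
\|H_j\|_k+\|H_{j,n}\|_k\le C_k(1+|j|)^{-D/2},\qquad\|H_{j,n}\|_2\le C\varphi(2D)^{n/2}.
\]
For large $k$ it follows that
\[
E\sup_q|\hat\mu-f_n|^k\le\sum_j\|H_{j,n}\|_2\|H_{j,n}\|_{2k-2}^{k-1}\le C\varphi(2D)^{n/2}.
\]
Also $E\sum_{|v|=n}L_v^{3D/2}=\varphi(3D/2)^n$. By Markov's inequality and the Borel--Cantelli lemma, almost surely
\begin{equation}\label{as}
\hat\mu(q)=O(|q|^{-D/4}),\qquad\sup_q|\hat\mu-f_n|=O(e^{-\epsilon n}),\qquad\sum_{|v|=n}L_v^{3D/2}=O(e^{-\epsilon n}).
\end{equation}
At $q=0$ the middle bound reads $W-W_n=O(e^{-\epsilon n})$. We now fix a sample satisfying (\ref{as}), and allow constants and $o(1)$ terms to depend on it.

\vspace{2mm}

\noindent
Consider, under an auxiliary law $\mathbf P$, the smooth stationary centred complex Gaussian process $G$ with
\[
\mathbf E\,G(q)\overline{G(q')}=\hat\mu(q-q')/W,\qquad\mathbf E\,G(q)G(q')=0 .
\]
Put $\nu(u)=\rho\sqrt{u/\pi}\,e^{-u}$. We claim that as $u\to\infty$, uniformly for $1\le H\le e^{u/32}$,
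\begin{equation}\label{block}
\mathbf P\Big(\max_{[0,H]}|G|^2>u\Big)=(1+o(1))H\nu(u).
\end{equation}
Translating $\mu$ does not change the law of $|G|$, so in proving this we may take its mean to be zero. Then $G'(0)$ is independent of $G(0)$ and has variance $\rho^2$. The modulus $|G|$ has density $2re^{-r^2}$, and its derivative is an independent normal variable of variance $\rho^2/2$. By Rice's formula \cite{rice}, $|G|^2$ crosses $u$ upwards at mean rate $\nu(u)$. The probability in (\ref{block}) is therefore at most $e^{-u}+H\nu(u)$, for every $H$.

For the lower bound we use the sojourn method \cite{berman}. Let $T$ and $T'$ be the measures of $\{|G|^2>u\}$ in $[0,H]$ and in $[-H,H]$. By stationarity,
\begin{equation}\label{soj}
\mathbf P(T>0)=\int_0^H\mathbf E\big[T^{-1};|G(t)|^2>u\big]dt\ge He^{-u}\,\mathbf E\big[1/T'\;\big|\;|G(0)|^2>u\big].
\end{equation}
Under this conditioning we may rotate $G$ so that $G(0)=\sqrt{u+\mathcal E}$, with $\mathcal E$ a standard exponential variable. Then $G(t)=G(0)\hat\mu(t)/W+\tilde G(t)$, where $\tilde G$ is independent of $\mathcal E$ and has variance $1-r(t)^2$, with $r=|\hat\mu|/W$. As $r(t)^2=1-\rho^2t^2+o(t^2)$, we have, locally uniformly in $s$,
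\[
|G(s/\sqrt u)|^2-u\longrightarrow\mathcal E+\sqrt2\,\rho\,\mathcal Ns-\rho^2s^2 ,
\]
with $\mathcal N$ an independent standard normal variable. This parabola is positive on an interval of length $T_\infty=\sqrt{2(\mathcal N^2+2\mathcal E)}/\rho$.

Larger $t$ do not contribute. If $\mathcal E\le(1-r)u$ and $|\tilde G(t)|^2\le(1-r^2)(1-r)u/8$, then $|G(t)|\le\sqrt u$. So the conditional probability of $|G(t)|^2>u$ is at most $2e^{-(1-r(t))u/8}$. By (\ref{as}), $r\le\frac12$ outside a bounded interval. Inside it $1-r(t)\ge t^2/C$, because $\rho>0$ and $\mu$ is not carried by a lattice. For $s_0\ge1$, the mean contribution of $|t|>s_0/\sqrt u$ to $\sqrt u\,T'$ is thus at most
\[
4\int_{s_0}^\infty e^{-s^2/C}ds+4H\sqrt u\,e^{-u/16}.
\]
Letting $u$ and then $s_0$ tend to infinity shows that $\sqrt u\,T'\to T_\infty$ in law. The variable $\mathcal N^2+2\mathcal E$ is chi-squared with three degrees of freedom, so $\mathbf E(1/T_\infty)=\rho/\sqrt\pi$. Fatou's lemma in (\ref{soj}) completes the proof of (\ref{block}).

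\vspace{2mm}

\noindent
To compare maxima we use Lindeberg's method with a smoothed maximum, as in \cite{cck}. Let $\Xi$ be a finite sum of independent centred vectors $\xi_i\in\mathbb R^N$, $N\ge3$, and let $\Xi'$ be a centred Gaussian vector. Let $e_2$ be the largest difference between corresponding entries of their covariance matrices, and let $e_3=\sum_iE\|\xi_i\|_\infty^3$. Write $|h|_k$ for the supremum of the sum of the moduli of the $k$th partial derivatives of $h$. Replace the $\xi_i$ one at a time by Gaussian vectors $\xi_i'$ of the same covariance, expand to third order, and note that $E\|\xi_i'\|_\infty^3\le C(\ln N)^{3/2}E\|\xi_i\|_\infty^3$. Gaussian interpolation between $\sum\xi_i'$ and $\Xi'$ then gives
\begin{equation}\label{lind}
|Eh(\Xi)-Eh(\Xi')|\le C\big(|h|_2e_2+|h|_3e_3(\ln N)^{3/2}\big).
\end{equation}
Given $x\in\mathbb R^N$ and $0<\delta\le1$, take
\[
h(y)=h_0\Big(\frac1{2\ln N}\ln\sum_jN^{2(y_j-x_j)/\delta}\Big),
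\]
where $h_0$ decreases smoothly from $1$ on $(-\infty,\frac12]$ to $0$ on $[1,\infty)$. The argument of $h_0$ exceeds $\max_j(y_j-x_j)/\delta$ by an amount in $[0,\frac12]$, and $|h|_k\le C\delta^{-k}(\ln N)^{k-1}$ for $k=2,3$. With inequalities read coordinatewise, we obtain
\begin{equation}\label{comp}
P(\Xi\le x)\le P(\Xi'\le x+\delta)+C\delta^{-3}(e_2+e_3)(\ln N)^4 ,
\end{equation}
and the same with $\Xi$ and $\Xi'$ exchanged. If $\Xi$ is itself Gaussian, $e_3$ may be omitted.

\vspace{2mm}

\noindent
We can now treat long ranges of $q$. By a {\it barrier} we mean a family of non-overlapping closed intervals $J_i\subset[Q,Q^2]$ with $|J_i|\ge Q/3$, together with levels $u_i\in[\frac12\ln Q,3\ln Q]$. A function {\it crosses} the barrier if its squared modulus exceeds $u_i$ somewhere on some $J_i$. Put $\Lambda=\sum_i|J_i|\nu(u_i)$. Then, uniformly over barriers,
\begin{equation}\label{gauss}
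\mathbf P(G\mbox{ does not cross})=e^{-(1+o(1))\Lambda}+O(Q^{-\epsilon}).
\end{equation}
The proof will also cover levels moved by $o(1)$, a change which only multiplies $\Lambda$ by $1+o(1)$.

We first discretise. Place a grid of mesh about $Q^{-5}$ on each interval, and take $\lceil Q\rceil$ equally spaced angles $\phi$. The numbers $\mathrm{Re}(e^{-i\phi}G(q))$ form a vector of dimension $N\le Q^9$. Outside an event of probability $1/Q$ we have $\int_Q^{Q^2}|G'|^2\le Q^3$, and then $G$ varies by $O(1/Q)$ between neighbouring grid points. Not crossing is then equivalent to the coordinates being at most the corresponding $\sqrt{u_i}$, up to a change of $O(1/Q)$ in these thresholds. We always apply (\ref{comp}) with $\delta=1/\ln Q$, which moves the $u_i$ by $o(1)$.

Cut each $J_i$ into blocks of length $Q^{1/100}$, each preceded by a spacer of length $Q^{1/200}$, and end with a spacer of length between $Q^{1/200}$ and $3Q^{1/100}$. By (\ref{as}), covariances between different blocks are $O(Q^{-\epsilon})$. The discretisation applies equally to the blocks, and to a process made of independent copies of $G$ on them. So by (\ref{comp}) we may treat the blocks as independent, at a cost $O(Q^{-\epsilon})$. By (\ref{block}), the probability of no crossing on any block is then given by the right side of (\ref{gauss}). This proves the upper bound in (\ref{gauss}). By Rice's bound, a crossing on some spacer has probability $O(Q^{-1/200}\Lambda)$, which proves the lower bound when $\Lambda\le\ln Q$. When $\Lambda>\ln Q$ the lower bound is trivial.

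\vspace{2mm}

\noindent
We now return to the dust. Fix $0<\eta<\min(D/4,\epsilon_0)$ and let $n=\lfloor\eta\log_2Q\rfloor$. Let $P_n$ be the law obtained by keeping the pairs $(U_v,V_v)$ of the fixed sample for $|v|<n$ and drawing all the others afresh. This is a version of $P(\,\cdot\mid\mathcal F_n)$. Define
\[
Z(q)=\frac{q^{D/2}\hat\mu(q)}{\sigma\sqrt{W_n}}=\frac{q^{D/2}f_n(q)+\sum_{|v|=n}\xi_v(q)}{\sigma\sqrt{W_n}},\qquad
\xi_v(q)=L_v^{D/2}e^{iqx_v}Y^{(v)}(qL_v).
\]
Under $P_n$ the $\xi_v$ are independent and centred. By (\ref{mean}), $q^{D/2}f_n(q)=O(Q^{\eta-D/4})$ for $q\ge Q$. For $|q|,|q'|\ge Q$, (\ref{cov}) gives
\[
\sum_vE_n\xi_v(q)\overline{\xi_v(q')}=\sum_vL_v^De^{i(q-q')x_v}\mathcal C(qL_v,q'L_v)=\sigma^2f_n(q-q')+O(Q^{\eta-\epsilon_0}).
\]
By (\ref{as}), $f_n/W_n$ is uniformly within $O(Q^{-\epsilon})$ of the covariance function of $G$. Since $\xi_v(-q')=\overline{\xi_v(q')}$, the same formula shows that $\sum_vE_n\xi_v(q)\xi_v(q')=O(Q^{-\epsilon})$ for $q,q'\ge Q$. The discretised vectors of $Z-E_nZ$ and of $G$ therefore have $e_2=O(Q^{-\epsilon})$. Bounding a maximum by an $\ell^k$ norm and using (\ref{mom}) and (\ref{as}), we also get
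\[
e_3\le C_kN^{3/k}\sum_{|v|=n}L_v^{3D/2}=O(Q^{-\epsilon})
\]
for $k$ large enough. Finally, with $P_n$-probability at least $1-1/Q$ the redrawn total mass is at most $QW_n$. In that case $|Z'|\le CQ^2$ on $[Q,Q^2]$, so the grid is fine enough for $Z$ too. Combining (\ref{comp}) with (\ref{gauss}), we conclude that almost surely, uniformly over barriers,
\begin{equation}\label{master}
P_n(Z\mbox{ does not cross})=e^{-(1+o(1))\Lambda}+O(Q^{-\epsilon}),
\end{equation}
where $\Lambda$ is computed with the radius $\rho$ of the fixed sample.

\vspace{2mm}

\noindent
The three laws now follow with the help of two remarks. First, almost surely $S=|Z|^2W_n/W=(1+O(Q^{-\epsilon}))|Z|^2$, so passing from $|Z|^2$ to $S$ moves the levels by $o(1)$. Second, suppose that events $B_k$ satisfy $P_{n_k}(B_k)=O(k^{-s})$ almost surely, for a fixed $s>1$. Then almost surely only finitely many occur. Indeed, the events $B_k\cap\{P_{n_k}(B_k)\le k^{-(1+s)/2}\}$ have summable probabilities.

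For (\ref{gum}), take the single interval $[Q,2Q]$ and the $\mathcal F_n$-measurable level
\[
u=\ln Q+\tfrac12\ln\ln Q+\ln(\rho_n/\sqrt\pi)+y,\qquad\rho_n=E[\rho\mid\mathcal F_n].
\]
Almost surely $\rho_n\to\rho$, so $\Lambda\to e^{-y}$ and (\ref{master}) tends to $\exp(-e^{-y})$. Bounded convergence, the first remark and the continuity of the limit in $y$ give (\ref{gum}) for $B\in\bigcup_j\mathcal F_j$. The general case follows by approximation.

For (\ref{env}), let $Q_k=2^{k/2}$, $J_k=[Q_k,Q_{k+1}]$ and $u_k=\ln Q_k+\theta\ln\ln Q_k$. Then $|J_k|\nu(u_k)$ is of order $k^{1/2-\theta}$. Apply (\ref{master}) with $Q=Q_k$ to the single interval $J_k$. If $\theta>\frac32$, the second remark shows that only finitely many of these barriers are crossed. If $\theta<\frac12$, it shows that all but finitely many are crossed. Every interval $[Q,2Q]$ contains one $J_k$ and is covered by three, so the upper limit is at most $\frac32$ and the lower limit is at least $\frac12$. By (\ref{gum}) the ratio in (\ref{env}) tends to $\frac12$ in probability, so the lower limit equals $\frac12$. For $\theta<\frac32$, use the barrier formed by all the $(J_j,u_j)$ with $k\le j<2k$, which lies in $[Q_k,Q_k^2]$. Here $\Lambda$ is of order $k^{3/2-\theta}$, so the probability of crossing tends to one. Crossings therefore occur for infinitely many $k$ almost surely, and the upper limit equals $\frac32$.

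For (\ref{ray}), let $h$ be a smooth real function on $\mathbb C$, constant outside a compact set, with mean zero under the standard complex Gaussian law. For $q,q'\in[Q,2Q]$ with $|q-q'|\ge\sqrt Q$, use (\ref{lind}) with $N=4$ to compare $(Z(q),Z(q'))$ with two independent standard complex Gaussians. This gives $E_nh(Z(q))h(Z(q'))=O(Q^{-\epsilon})$. The average of $h(Z)$ over $[Q,2Q]$ thus has conditional second moment $O(Q^{-\epsilon})$. By Chebyshev's inequality and the second remark, it tends to zero almost surely along $Q=e^{\sqrt k}$. We may then replace $W_n$ by $W$ in $Z$, and pass to all $Q$, since $h$ is bounded and the ratio of consecutive values of $e^{\sqrt k}$ tends to one. A countable family of such $h$ shows that the empirical law of $q^{D/2}\hat\mu(q)/(\sigma\sqrt W)$ tends to the standard complex Gaussian law. Its squared modulus is exponential, and the proof is complete.

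\vspace{2mm}

\noindent
It remains to examine what happens as the cuts become ordered at fixed $\kappa$. The monotonicity found numerically in \cite{has} has an elementary explanation. The density of $z=|V-\frac12|$ is proportional to $(\frac14-z^2)^\beta$, so raising $\beta$ reweights it by a decreasing function of $z$. For $0<s<1$ the quantity $V^s+(1-V)^s$ is also strictly decreasing in $z$. Hence $\varphi(s)$, and with it $D$, increases strictly with $\beta$. Over all laws of $V$, the largest $D$ is the root of $2^{1-D}=1+\kappa D$, attained only at $V\equiv\frac12$. The laws (\ref{ray})--(\ref{env}) hold at this endpoint too, because the lifetimes of the particles are still random.

In fact the transition to strict self-similarity proposed in \cite{has,hk} does not occur in this process. {\it For every law of $V$, almost surely $K$ is not a finite union of images of itself under contracting similarities.} To see this, let $d_v$ be the length of the gap between $K\cap I_{v1}$ and $K\cap I_{v2}$. Every gap of $K$ is of this form, and its endpoints have the addresses $v1222\ldots$ and $v2111\ldots$. The position of a point depends only on the pairs attached to the prefixes of its address. Take four distinct words $v_1,\dots,v_4$. A long enough prefix $z$ of $v_11222\ldots$ is a prefix of none of the other seven addresses. If $V_z\ge\frac12$, the left endpoint of the first gap lies strictly to the right of $x_z$, at a distance proportional to $U_z$. Given all the other variables, $d_{v_1}$ is then a non-constant affine function of $U_z$, which has a density, while the other three lengths are fixed. Almost surely some such $z$ has $V_z\ge\frac12$. Hence almost surely
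\begin{equation}\label{gaps}
d_{v_1}/d_{v_2}\ne d_{v_3}/d_{v_4}\qquad\mbox{for all distinct }v_1,\dots,v_4 .
\end{equation}
If $K$ were such a finite union, then by Baire's theorem one of the images would coincide with $K$ on an open interval meeting $K$. The infinitely many gaps inside that interval would be images of gaps of $K$, all with the same ratio less than one. Each gap belongs to at most two of the resulting pairs. Two of the pairs would therefore be disjoint, contradicting (\ref{gaps}).

\vspace{2mm}

\noindent
To summarise, the order $D$ of the conserved moment governs the scattering from almost every sample of the dust at all large wave numbers, and the dust is a Salem set. The intensity is Rayleigh speckle about the level $\sigma^2Wq^{-D}$. Its peaks follow a Gumbel law that depends on the sample only through $W$ and the radius of gyration, and their almost sure envelopes are known to second order. Ordering the cuts raises the dimension but leaves the form of these laws unchanged, and the pattern never becomes strictly self-similar.

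\begin{thebibliography}{99}
\bibitem{ech} B. F. Edwards, M. Cai and H. Han, Phys. Rev. A {\bf 41}, 5755 (1990).
\bibitem{mz} E. D. McGrady and R. M. Ziff, Phys. Rev. Lett. {\bf 58}, 892 (1987).
\bibitem{kb} P. L. Krapivsky and E. Ben-Naim, Phys. Lett. A {\bf 196}, 168 (1994).
\bibitem{has} M. K. Hassan, arXiv:cond-mat/0003501.
\bibitem{hk} M. K. Hassan and J. Kurths, Phys. Rev. E {\bf 64}, 016119 (2001); arXiv:cond-mat/0201273.
\bibitem{fmw} K. J. Falconer, Math. Proc. Cambridge Philos. Soc. {\bf 100}, 559 (1986); R. D. Mauldin and S. C. Williams, Trans. Amer. Math. Soc. {\bf 295}, 325 (1986); S. Graf, Probab. Theory Relat. Fields {\bf 74}, 357 (1987).
\bibitem{gmw} S. Graf, R. D. Mauldin and S. C. Williams, Mem. Amer. Math. Soc. {\bf 71}, no. 381 (1988).
\bibitem{bg} J. Bertoin and A. Gnedin, arXiv:math/0402227; R. Stephenson, arXiv:1303.6873.
\bibitem{cherny} A. Yu. Cherny, E. M. Anitas, V. A. Osipov and A. I. Kuklin, arXiv:1106.2089.
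\bibitem{mattila} P. Mattila, {\it Fourier Analysis and Hausdorff Dimension} (Cambridge University Press, 2015).
\bibitem{salem} R. Salem, Ark. Mat. {\bf 1}, 353 (1951); J.-P. Kahane, {\it Some Random Series of Functions}, 2nd ed. (Cambridge University Press, 1985); C. Bluhm, Ark. Mat. {\bf 34}, 51 (1996).
\bibitem{ss} P. Shmerkin and V. Suomala, arXiv:1603.08156.
\bibitem{chqw} X. Chen, Y. Han, Y. Qiu and Z. Wang, arXiv:2409.13164.
\bibitem{gv} C. Garban and V. Vargas, arXiv:2311.04027.
\bibitem{ccfg} Y. Cai, B. Chen, X. Fang and F. Guo, arXiv:2610.05985.
\bibitem{halasz} G. Hal\'asz, Studia Sci. Math. Hungar. {\bf 8}, 369 (1973); K. F. Turkman and A. M. Walker, Adv. Appl. Probab. {\bf 16}, 819 (1984); R. A. Davis and T. Mikosch, Ann. Probab. {\bf 27}, 522 (1999).
\bibitem{bertoin} J. Bertoin, {\it Random Fragmentation and Coagulation Processes} (Cambridge University Press, 2006).
\bibitem{stone} C. Stone, Ann. Math. Statist. {\bf 36}, 1298 (1965); {\bf 37}, 271 (1966); S. Asmussen, {\it Applied Probability and Queues}, 2nd ed. (Springer, 2003), Sec. VII.2.
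\bibitem{rice} H. Cram\'er and M. R. Leadbetter, {\it Stationary and Related Stochastic Processes} (Wiley, 1967), Chaps. 10 and 11.
\bibitem{berman} S. M. Berman, {\it Sojourns and Extremes of Stochastic Processes} (Wadsworth, 1992); D. Aldous, {\it Probability Approximations via the Poisson Clumping Heuristic} (Springer, 1989).
\bibitem{cck} S. Chatterjee, arXiv:math/0508519; V. Chernozhukov, D. Chetverikov and K. Kato, Ann. Statist. {\bf 41}, 2786 (2013).
\end{thebibliography}

\end{document}
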